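\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Sub}{\operatorname{Sub}}
\title{A Three-Generated One-Relator Orthomodular Lattice\\
with No Nonzero Additive Map\\ into a $\sigma$-Complete Effect Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We prove that there is a nontrivial orthomodular lattice, presented by three
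generators and one relation, on which every finitely additive map with values
in a $\sigma$-complete effect algebra vanishes. This strengthens Higuchi's
recent nonembedding theorem and shows that not every orthomodular poset embeds
into a $\sigma$-complete orthomodular poset. It also gives a quasi-identity
that holds in all $\sigma$-complete orthomodular lattices but not in all
orthomodular lattices, so the variety lacks the finite embedding property. The
lattice has unsolvable word problem. The obstruction compares the tails of
three interlaced sequences. Its finite fragments are realized in anisotropic
quadratic spaces, and a counter machine reduces its infinitely many conditions
to a finite presentation.
\end{abstract}

\section{Introduction}
Harding and Wang~\cite[Problems~1 and~2]{HW} ask whether every orthomodular
lattice (OML) embeds into a complete or a $\sigma$-complete OML, and whether
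every orthomodular poset (OMP) embeds into a $\sigma$-complete OMP.
Higuchi~\cite{Higuchi} answered the lattice questions by constructing a
three-generated OML with no injective homomorphism into a $\sigma$-complete
OML. That proof needs the map to preserve joins of nonorthogonal elements, so
it does not reach the question for posets. We assume only that the map is
\emph{additive}:
\[
 x\perp y\quad\Longrightarrow\quad f(x\vee y)=f(x)\oplus f(y).
\]
The target may be any $\sigma$-complete effect algebra. This class contains the
$\sigma$-complete OMLs, the $\sigma$-complete OMPs, and the real unit interval.

\begin{theorem}[Main result]\label{thm:main}
There is an ortholattice term $\rho(x,y,z)$ such that the OML
\[
 L=\langle\,x,y,z\mid\rho(x,y,z)=0\,\rangle
\]
is nontrivial and has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every additive map from $L$ into a $\sigma$-complete effect algebra is
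identically zero. In particular, $L$ has no morphism, injective or not, into a
nontrivial $\sigma$-complete OML or OMP.
\item The word problem of $L$ is unsolvable.
\end{enumerate}
\end{theorem}

Part~(i) improves \cite[Theorem~1.1]{Higuchi} in three respects. The source is
finitely presented, the maps and targets need not respect any lattice
structure, and the entire source collapses. The numbers three and one are
optimal: a two-generated OML is finite~\cite{Kalmbach}, and a free OML maps
onto the two-element Boolean algebra. Finite presentability also refutes the
finite embedding property for OMLs (Corollary~\ref{cor:quasi}), which is
discussed in~\cite[Section~4]{HW} as a possible route to decidability.

Sections~\ref{sec:defs} and~\ref{sec:lemmas} collect general facts.
Section~\ref{sec:obstruction} gives the obstruction, and
Section~\ref{sec:source} places it inside a finitely presented OML.
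Section~\ref{sec:final} finishes the proof with the help of two published
embedding theorems, which are stated there. Earlier work is discussed in
Section~\ref{sec:literature}, and the limits of the result in
Section~\ref{sec:status}.

\section{Definitions}\label{sec:defs}
An \emph{OML} is an ortholattice $(L,\wedge,\vee,{}',0,1)$ in which $x\le y$
implies $y=x\vee(y\wedge x')$. We write $x\perp y$ for $x\le y'$, and call
$x,y$ \emph{compatible} if $x=(x\wedge y)\vee(x\wedge y')$. Presentations are
taken in the variety of all OMLs. Order, orthogonality and compatibility are
expressible by equations, so they may be used as relations. An interval $[0,t]$
is an OML with orthocomplement $x\mapsto x'\wedge t$. Its order, joins and
orthogonality are those of the ambient lattice.

The \emph{Sasaki projection} onto $b$ is $\pi_b(x)=b\wedge(b'\vee x)$. For a
word $w=g_k\cdots g_1$ of elements, put $w(x)=\pi_{g_k}\cdots\pi_{g_1}(x)$. We
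write $w^*$ for the reversed word and set $w^\sharp(y)=(w^*(y'))'$.

An \emph{effect algebra}~\cite{FB} is a partial commutative monoid
$(E,\oplus,0)$ with an element $1$ such that each $x$ has exactly one $y$ with
$x\oplus y=1$, and $x\oplus1$ is defined only for $x=0$. It is partially
ordered by declaring $x\le c$ when $x\oplus y=c$ for some $y$. This $y$ is
unique and is written $c\ominus x$. We use the following standard facts.
\begin{itemize}
\item If a sum is defined, lowering its summands gives a defined sum below it.
\item If $x\oplus y\le x\oplus z$, then $y\le z$ (cancellation).
\item For $y\le c$, the sum $x\oplus y$ is defined and at most $c$ exactly when
$x\le c\ominus y$.
\item The map $y\mapsto c\ominus y$ is an order-reversing involution of $[0,c]$.
\end{itemize}
We call $E$ \emph{$\sigma$-complete} if every increasing sequence has a
supremum. Every decreasing sequence then has an infimum. Additivity of a map
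from an OML to $E$ includes the requirement that $f(x)\oplus f(y)$ be defined
for $x\perp y$. An additive map is monotone and preserves $0$. We do not assume
$f(1)=1$.

An \emph{anisotropic space} is a finite-dimensional vector space $V$ over a
field of characteristic zero, with a symmetric bilinear form such that
$Q(v)=\langle v,v\rangle\ne0$ for $v\ne0$. Every subspace $U$ then has
$U^\perp$ as a linear complement. Hence the subspaces form a modular OML
$\Sub(V)$, and $\pi_U(Y)=U\cap(U^\perp+Y)$ is the image of $Y$ under the
orthogonal projection $P_U$.

\section{Lemmas in arbitrary OMLs and effect algebras}\label{sec:lemmas}
We take the following textbook facts from~\cite{Kalmbach}. Compatibility is
symmetric, and the elements compatible with a given $t$ form a subalgebra. Three
elements, one of which is compatible with the other two, generate a
distributive sublattice (Foulis--Holland). Finally, $\pi_b(x)\perp y$ if and
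only if $x\perp\pi_b(y)$.

\begin{lemma}\label{lem:words}
The following hold in every OML.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $w(x)\le y$ if and only if $x\le w^\sharp(y)$. Hence words preserve
finite joins.
\item For words $v,w$ and elements $b,c$, we have $v(b)\perp w(c)$ if and only
if $(c\,w^*v\,b)(1)=0$.
\item If $b,c$ are compatible, then $\pi_b\pi_c=\pi_c\pi_b$.
\item The map $x\mapsto x\wedge t$ is a homomorphism from the subalgebra of
elements compatible with $t$ onto $[0,t]$. If all letters of $w$ lie in this
subalgebra, then $w(t)=w(1)\wedge t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Induction on length shows that $w(x)\perp y$ is equivalent to
$x\perp w^*(y)$. This gives (a). It also gives (b), because $\pi_b(1)=b$ and
because $\pi_c(x)=0$ means $x\perp c$.

In (c), the element $c$ is compatible with $b'$ and with $c'\vee x$.
Foulis--Holland gives
\[
 \pi_b\pi_c(x)=b\wedge(b'\vee c)\wedge(b'\vee c'\vee x)=\pi_{b\wedge c}(x),
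\]
which is symmetric in $b$ and $c$. The first assertion of (d) is again
Foulis--Holland. For the second, (c) gives
$w(t)=w(\pi_t(1))=\pi_t(w(1))=t\wedge w(1)$.
\end{proof}

\begin{lemma}[Monotone limits of sums]\label{lem:limits}
Let $(x_n)$ and $(y_n)$ be sequences in a $\sigma$-complete effect algebra,
with every $x_n\oplus y_n$ defined.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x_n\uparrow x$ and $y_n\uparrow y$, then $x\oplus y$ is defined and
$x_n\oplus y_n\uparrow x\oplus y$.
\item If $x_n\downarrow x$ and $y_n\downarrow y$, then
$x_n\oplus y_n\downarrow x\oplus y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $c$ be any upper bound of the sums. Then $x_m\le c\ominus y_n$ for all
$m,n$. So $x\le c\ominus y_n$, that is, $y_n\le c\ominus x$, for all $n$. Hence
$y\le c\ominus x$, and $x\oplus y$ is defined and at most $c$. It is itself an
upper bound of the sums.

(b) Fix $m$ and let $c=\inf_n(x_m\oplus y_n)$. Then $c\ge x_m\oplus y$, and
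cancellation gives $c\ominus x_m\le y_n$ for all $n$. So $c=x_m\oplus y$. The
same argument gives $\inf_m(x_m\oplus y)=x\oplus y$. A lower bound of all
$x_n\oplus y_n$ lies below all $x_m\oplus y_n$, hence below $x\oplus y$.
\end{proof}

\section{A countable tail obstruction}\label{sec:obstruction}
Let $a,b$ be elements of an OML $P$. A \emph{bridge from $a$ to $b$} consists
of six sequences $x,s,y,e,z,u$ in $P$, indexed by $\N=\{0,1,\dots\}$, such that
$x_0=a$ and the following hold.
\begin{enumerate}[label=(B\arabic*)]
\item For all $n$,
\[
 x_n\vee x_{n+1}=e_n\vee x_{n+1},\qquad
 x_n\le s_n\vee s_{n+1}\vee z_n,\qquad
 s_n\le y_n\vee y_{n+1}\vee u_n.
\]
\item For $m<n$, we have $e_m\perp x_n$, $z_m\perp z_n$ and $u_m\perp u_n$.
\item For all $m,n$, we have $z_m\perp s_n$, $u_m\perp y_n$ and $e_m\perp y_n$.
\item For all $n$, we have $e_n\le b$ and $y_n\le b$.
\end{enumerate}
A \emph{double bridge at $a$} is a pair of bridges from $a$ to two orthogonal
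elements $b^+$ and $b^-$.

\begin{theorem}[Tail obstruction]\label{thm:obstruction}
Let $f$ be an additive map from an OML $P$ into a $\sigma$-complete effect
algebra. If there is a bridge from $a$ to $b$, then $f(a)\le f(b)$. If there is
a double bridge at $a$, then $f(a)\le f(a')$.
\end{theorem}
\begin{proof}
For a sequence $v$ in $P$, define elements of the target by
\[
 v^{[n]}=\sup_{m\ge n}f(v_n\vee\dots\vee v_m),\qquad
 v^{[\infty]}=\inf_n v^{[n]}.
\]
Both are limits of monotone sequences, so both exist.

We first show $z^{[\infty]}=0$. The $z_n$ are pairwise orthogonal, so
additivity and Lemma~\ref{lem:limits}(a) give
\[
 z^{[0]}=f(z_0\vee\dots\vee z_{n-1})\oplus z^{[n]}
 \ge f(z_0\vee\dots\vee z_{n-1})\oplus z^{[\infty]}.
\]
The supremum over $n$ yields $z^{[0]}\ge z^{[0]}\oplus z^{[\infty]}$, and we
cancel $z^{[0]}$.

Next, (B1) gives
\[
 x_n\vee\dots\vee x_m\le(s_n\vee\dots\vee s_{m+1})\vee(z_n\vee\dots\vee z_m).
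\]
The two brackets are orthogonal by (B3). Hence
$x^{[n]}\le s^{[n]}\oplus z^{[n]}$ by Lemma~\ref{lem:limits}(a), and
Lemma~\ref{lem:limits}(b) gives $x^{[\infty]}\le s^{[\infty]}$. The same two
steps apply to $s,y,u$ in place of $x,s,z$. Therefore
\begin{equation}\label{eq:tails}
 x^{[\infty]}\le s^{[\infty]}\le y^{[\infty]}\le y^{[0]}.
\end{equation}

Put $c_n=e_0\vee\dots\vee e_{n-1}$. For $m\ge n$, the equation in (B1) lets us
replace $x_0,\dots,x_{n-1}$ successively by $e_0,\dots,e_{n-1}$:
\[
 x_0\vee\dots\vee x_m=c_n\vee(x_n\vee\dots\vee x_m).
\]
The two terms on the right are orthogonal by (B2). Thus
$x^{[0]}=f(c_n)\oplus x^{[n]}$, that is, $x^{[n]}=x^{[0]}\ominus f(c_n)$. Since
$f(c_n)\uparrow e^{[0]}$, the involution of $[0,x^{[0]}]$ gives
$x^{[\infty]}=x^{[0]}\ominus e^{[0]}$.

By (B3), (B4) and Lemma~\ref{lem:limits}(a), the sum $e^{[0]}\oplus y^{[0]}$ is
defined and at most $f(b)$. Together with~\eqref{eq:tails}, this proves
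\[
 f(a)\le x^{[0]}=e^{[0]}\oplus x^{[\infty]}\le e^{[0]}\oplus y^{[0]}\le f(b).
\]

For a double bridge we obtain
$f(a)\oplus f(a)\le f(b^+)\oplus f(b^-)\le f(1)=f(a)\oplus f(a')$, and
cancellation finishes the proof.
\end{proof}

\begin{remark}
Nonorthogonal joins occur in this proof only inside $P$. Of $f$ we used only
additivity and its consequence, monotonicity.
\end{remark}

\section{The finitely presented source}\label{sec:source}
\subsection{Generic anisotropic forms}
The next lemma is due to Amer and Brumer~\cite{Amer,Brumer}; see
also~\cite[17.14]{EKM}. We recall its short proof.

\begin{lemma}[Amer--Brumer]\label{lem:AB}
If quadratic forms $Q_0,Q_1$ over a field $K$ of characteristic zero have no
common nontrivial zero, then $Q=Q_0+\theta Q_1$ is anisotropic over the
rational function field $K(\theta)$.
\end{lemma}
\begin{proof}
Otherwise take a nonzero polynomial vector $v$ with $Q(v)=0$, of least degree
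$d$. The hypothesis excludes $d=0$. Write $v=\theta^dv_d+u$ with $v_d$ constant
and $\deg u<d$. The coefficient of $\theta^{2d+1}$ in $Q(v)$ is $Q_1(v_d)$. So
$Q_1(v_d)=0$, and $c=Q(v_d)=Q_0(v_d)$ is a nonzero constant. Reflection in
$v_d$ carries $v$ to the nonzero isotropic polynomial vector
\[
 v-\frac{2\langle v,v_d\rangle}{c}\,v_d=u+\frac{Q(u)}{c\,\theta^d}\,v_d,
\]
where the equality uses $Q(v)=0$. Since $\deg Q(u)\le2d-1$, this vector has
degree less than $d$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $K$ have characteristic zero.
\begin{enumerate}[label=\textup{(\alph*)}]
\item An anisotropic form over $K$ remains anisotropic over $K(\theta)$.
\item Let $Q_0$ be a form on $U\times V$ that is anisotropic on $U\times0$, and
let $Q_1$ be an anisotropic form on $V$. Then $Q_0(u,v)+\theta Q_1(v)$ is
anisotropic over $K(\theta)$.
\item Consider a symmetric matrix in which some entries above the diagonal are
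independent indeterminates over $K$, and all other entries on or above the
diagonal lie in $K$. If every principal submatrix free of indeterminates is
anisotropic over $K$, then the matrix is anisotropic over the field obtained by
adjoining the indeterminates.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) are cases of Lemma~\ref{lem:AB}. For (c), use induction on
the size. We may assume that an indeterminate $\theta$ occurs, say in position
$(i,j)$. The form is then $Q_0+2\theta v_iv_j$, with $Q_0$ defined over the
field $K_1$ obtained by adjoining the other indeterminates. A common zero of
$Q_0$ and $v_iv_j$ is a zero of the principal submatrix omitting $i$ or of the
one omitting $j$. Both are anisotropic over $K_1$ by induction and (a). Now
apply Lemma~\ref{lem:AB}.
\end{proof}

\subsection{Truncated double bridges}
\begin{lemma}\label{lem:truncated}
For each $N\ge1$ there is an anisotropic space $V_N$, over an extension of the
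rational function field $\Q(\lambda)$, with the following property. It has a
basis consisting of vectors $x_n^\pm,s_n^\pm,y_n^\pm$ $(0\le n\le N)$, distinct
except that $x_0^+=x_0^-=a$. For $n<N$ and either sign, put
\begin{equation}\label{eq:ezu}
\begin{aligned}
 e_n&=x_n-x_{n+1},\\
 z_n&=\lambda s_n-(1+\lambda)x_n+s_{n+1},\\
 u_n&=\lambda y_n-(1+\lambda)s_n+y_{n+1}.
\end{aligned}
\end{equation}
Then, for either sign, the lines through these vectors satisfy every instance
of \textup{(B1)--(B3)} in which all terms are defined. Moreover, all
$e_m^+,y_m^+$ are orthogonal to all $e_n^-,y_n^-$.
\end{lemma}
\begin{proof}
\emph{The form.} Let $B^\pm$ be the set of basis vectors of sign $\pm$, so that
$B^+\cap B^-=\{a\}$. Give $y_n,s_n,x_n$ the ranks $2n$, $2n+1$, $2n+2$. Within
$B^+$, and within $B^-$, put $\langle x_m,y_n\rangle=0$. For every other pair
in the same set, with ranks $i$ and $j$, let the inner product be
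$\lambda^{\max(i,j)}$. This includes a vector paired with itself.

Now let $v\in B^+\setminus\{a\}$ and $w\in B^-\setminus\{a\}$. If one of them is
an $s$-vector, let $\langle v,w\rangle$ be a new indeterminate. Otherwise, if
one of them is a $y$-vector, let it be $0$. In the remaining case put
\begin{equation}\label{eq:cross}
 \langle x_m^+,x_n^-\rangle=\lambda^{2m+2}+\lambda^{2n+2}-\lambda^2.
\end{equation}
When $m=0$ or $n=0$, formula~\eqref{eq:cross} agrees with the values already
assigned.

\emph{The relations.} Condition (B1) follows from~\eqref{eq:ezu}. Within one
sign, $e_m\perp x_n$ for $m<n$ and $e_m\perp y_n$ for all $m,n$ are immediate.
Put $i=2n+1$. The inner product of $z_n$ with an $s$- or $x$-vector of the same
sign and of rank $j$ is
\begin{align*}
 \lambda^{i+1}-(1+\lambda)\lambda^{i+1}+\lambda^{i+2}&=0&&\text{if }j\le i,\\
 \bigl(\lambda-(1+\lambda)+1\bigr)\lambda^j&=0&&\text{if }j\ge i+2.
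\end{align*}
So $z_n$ is orthogonal to every $s_m$ and to every $x_m$ with $m\ne n$, and
hence to $z_m$ for $m\ne n$. The same calculation with $i=2n$ shows that $u_n$
is orthogonal to every $y_m$, and to $s_m$ and $u_m$ for $m\ne n$. This proves
(B2) and (B3).

The right side of~\eqref{eq:cross} is a function of $m$ plus a function of $n$,
so $e_m^+\perp e_n^-$. The other orthogonalities between the signs hold by
definition.

\emph{Anisotropy.} We apply Lemma~\ref{lem:generic}(c) with $K=\Q(\lambda)$. A
set of basis vectors whose Gram matrix contains none of the new indeterminates
lies in $B^+$, lies in $B^-$, or contains no $s$-vector. In each case it is
enough to find an open interval of real values of $\lambda$ on which the Gram
matrix is positive definite. Indeed, a transcendental point of that interval
embeds $K$ into $\mathbb R$. The interval may depend on the case.

For $B^\pm$, let $\lambda>0$ and divide each vector of rank $i$ by
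$\lambda^{i/2}$. The diagonal entries become $1$. Distinct vectors of equal rank
are orthogonal, so each off-diagonal entry becomes $0$ or $\lambda^{|i-j|/2}$
with $i\ne j$. The matrix tends to the identity as $\lambda\to0$, so it is
positive definite for small $\lambda>0$.

The span of all $x$- and $y$-vectors has an orthogonal basis consisting of
\[
 y_n^\pm-y_{n+1}^\pm\ \ (n<N),\qquad y_N^\pm,\qquad e_n^\pm\ \ (n<N),\qquad
 g=a-\sum_{n<N}(e_n^++e_n^-).
\]
Here $g\perp e_n^\pm$ because
$\langle a,e_n^\pm\rangle=\lambda^{2n+2}-\lambda^{2n+4}=Q(e_n^\pm)$. The
respective values of $Q$ are
\[
 \lambda^{2n}(1-\lambda^2),\qquad\lambda^{2N},\qquad
 \lambda^{2n+2}(1-\lambda^2),\qquad\lambda^2(2\lambda^{2N}-1).
\]
All are positive when $2^{-1/(2N)}<\lambda<1$.
\end{proof}

\subsection{Bridges as conditions on words}
A \emph{word system} consists of a finite set $S$ of variables, a distinguished
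$a\in S$, a finite set $\Gamma$ of equations in $S$, and a recursively
enumerable set $W$ of words over $S$. A \emph{solution} in an OML is an
assignment of the variables such that
\[
 \Gamma\text{ holds},\qquad a\ne0,\qquad w(1)=0\quad(w\in W).
\]
The system is \emph{locally solvable} if, for each finite $W_0\subseteq W$, the
system with $W_0$ in place of $W$ has a solution in $\Sub(V)$ for some
anisotropic space $V$.

\begin{lemma}\label{lem:system}
There is a locally solvable word system every solution of which yields a double
bridge at $a$.
\end{lemma}
\begin{proof}
Take the variables $a,b^\pm,s^\pm,y^\pm,e^\pm,z^\pm,u^\pm,h_0,h_1,h_\pm$, and
let $x^\pm$ stand for $a$. Let $G_\pm$ be the word $h_0h_\pm h_1$. For each of
the six letters $v=x,s,y,e,z,u$, define terms
\[
 v_n^\pm=G_\pm^n(v^\pm).
\]
Let $\Gamma$ consist of $b^-=(b^+)'$ and the case $n=0$ of (B1) for both signs.
Given $\Gamma$, condition (B4) says that $e_n^\pm$ and $y_n^\pm$ are orthogonal
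to $b^\mp$. So Lemma~\ref{lem:words}(b) turns each instance of (B2)--(B4)
effectively into a condition $w(1)=0$. Let $W$ be the set of these words. Since
$G_\pm^n$ preserves order and finite joins, a solution satisfies (B1) for every
$n$. It therefore yields a double bridge.

For local solvability, let $T_\pm$ be the linear map on $V_N$ that raises the
index of $x_n^\pm,s_n^\pm,y_n^\pm$ by one for $n<N$ and annihilates the other
basis vectors. The coefficients in~\eqref{eq:ezu} do not depend on $n$. Hence,
for each of the six letters, $T_\pm^n$ sends the vector $v_0^\pm$ to the vector
$v_n^\pm$ whenever the latter is defined.

Adjoin indeterminates $\theta_1,\theta_+,\theta_-$. On quadruples
$(\xi_0,\xi_1,\xi_+,\xi_-)$ of vectors of the extended space, take the form
\[
 Q(\xi_0)+\theta_1Q(\xi_1)+2\langle\xi_0,\xi_1\rangle
 +\sum_\pm\bigl(\theta_\pm Q(\xi_\pm)+2\langle\xi_1,\xi_\pm\rangle
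 +2\langle\xi_0,T_\pm\xi_\pm\rangle\bigr).
\]
It is anisotropic by Lemma~\ref{lem:generic}(a) and three applications of
Lemma~\ref{lem:generic}(b). Assign to $h_0,h_1,h_+,h_-$ the four coordinate
subspaces, and regard the vectors of $V_N$ as lying in $h_0$. In these
coordinates, orthogonal projection acts as $\theta_1^{-1}$ from $h_0$ to $h_1$,
as $\theta_\pm^{-1}$ from $h_1$ to $h_\pm$, and as $T_\pm$ from $h_\pm$ to
$h_0$. Thus $G_\pm(U)=T_\pm[U]$ for every subspace $U\subseteq h_0$.

Assign to each $v^\pm$ the line through the vector $v_0^\pm$. Let $b^+$ be the
span of the vectors $e_n^+$ and $y_n^+$, and let $b^-=(b^+)^\perp$. By
Lemma~\ref{lem:truncated}, this assignment satisfies $\Gamma$, $a\ne0$, and all
instances of (B2)--(B4) with indices below $N$. A large $N$ therefore covers any
given finite subset of $W$.
\end{proof}

\subsection{From enumerable conditions to finitely many relations}
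\begin{theorem}[Finite presentation]\label{thm:fp}
For every locally solvable word system there are a finitely presented OML $P$
and an element $t\ne1$ of $P$ such that the system has a solution in $[0,t]$.
\end{theorem}

We attach a finite presentation to each counter machine of the following kind.
A \emph{machine} $\M$ has $k\ge1$ counters with values in $\N$, a buffer holding
a word over $S$, and a finite deterministic program of labelled instructions.
The five possible instructions appear in the table below. A \emph{state}
$(\alpha,m,w)$ records the label, the counter vector $m\in\N^k$, and the buffer.
The run begins at label $0$ with zero counters and an empty buffer.

The OML $P(\M)$ has the following generators: the members of $S$; two elements
$t,h$; elements $p_i,q_i,r_i,Z_i,N_i$ for each counter $i$; and elements
$C_\alpha,R_\alpha$ for each label $\alpha$. Let $F_i$ be the word
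$p_ir_ip_i'q_i$, and put $D_i(y)=h\wedge F_i^\sharp(y)$. By
Lemma~\ref{lem:words}(a),
\begin{equation}\label{eq:D}
 x\le D_i(y)\quad\Longleftrightarrow\quad x\le h\ \text{ and }\ F_i(x)\le y.
\end{equation}
The maps $F_i$ and $D_i$ will raise and lower counter $i$, while $Z_i$ and $N_i$
will test it for being zero and nonzero. The relations are as follows.
\begin{enumerate}[label=(R\arabic*)]
\item The equations $\Gamma$ hold. The element $t$ is compatible with each
member of $S$. Each of $p_i,q_i,r_i$ is compatible with each member of $S$, and
with $p_j,q_j,r_j$ for $j\ne i$.
\item $t\le h$, $F_i(h)\le h$ and $D_i(0)=0$.
\item $t\le Z_i$. For $j\ne i$, also $F_j(Z_i)\le Z_i$, $F_j(N_i)\le N_i$ and
$D_j(N_i)\le N_i$.
\item $t\le C_0\wedge R_0$, and each label $\alpha$ contributes the relations in
the table, where $X$ ranges over $C$ and $R$.
\end{enumerate}
\begin{center}
\renewcommand{\arraystretch}{1.25}
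\begin{tabular}{p{0.46\textwidth}p{0.44\textwidth}}
\hline
Instruction at $\alpha$ & Relations\\
\hline
Add $1$ to counter $i$; go to $\beta$. & $F_i(X_\alpha)\le X_\beta\wedge N_i$\\
If counter $i$ is $0$, go to $\beta$; otherwise subtract $1$ from it and go to
$\gamma$. & $X_\alpha\wedge Z_i\le X_\beta$,\quad
$D_i(X_\alpha\wedge N_i)\le X_\gamma$\\
Prefix $g\in S$ to the buffer; go to $\beta$. &
$C_\alpha\le C_\beta$,\quad $\pi_g(R_\alpha)\le R_\beta$\\
Output and empty the buffer; go to $\beta$. &
$R_\alpha=0$,\quad $C_\alpha\le C_\beta\wedge R_\beta$\\
Halt. & none\\
\hline
\end{tabular}
\end{center}

\begin{lemma}\label{lem:sound}
If $\M$ outputs $w$, then $w(1)\wedge t=0$ in $P(\M)$.
\end{lemma}
\begin{proof}
By (R1) and Lemma~\ref{lem:words}(c), the maps $F_i$ commute with each other and
with every $\pi_g$, $g\in S$. Write $F^m=F_1^{m_1}\cdots F_k^{m_k}$. For a word
$w$ over $S$, Lemma~\ref{lem:words}(d) gives $w(t)=w(1)\wedge t$, so
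\begin{equation}\label{eq:below}
 F^m(w(t))\le F^m(t)\le h.
\end{equation}
Relations (R3) have two consequences. First, $F^m(t)\le Z_i$ whenever $m_i=0$.
Second, whether $F^m(t)\le N_i$ holds depends only on $m_i$: for $j\ne i$, the
inequality survives raising $m_j$ and, by~\eqref{eq:D}, lowering it.

We prove by induction along the run that every state $(\alpha,m,w)$ satisfies
\begin{equation}\label{eq:invariant}
 F^m(t)\le C_\alpha,\qquad F^m(w(t))\le R_\alpha.
\end{equation}
This holds initially by (R4). Addition, prefixing and output preserve it by
their relations and the commutation just noted. A test with $m_i=0$ preserves it
because both left sides lie below $Z_i$.

Consider a test with $m_i>0$. At some earlier step, counter $i$ was raised to
the value $m_i$. The induction hypothesis and the relation for that step give
$F^{\tilde m}(t)\le N_i$ for some $\tilde m$ with $\tilde m_i=m_i$. Hence
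$F^m(t)\le N_i$, and both left sides in~\eqref{eq:invariant} lie below $N_i$.
Now \eqref{eq:D}, \eqref{eq:below} and $D_i(X_\alpha\wedge N_i)\le X_\gamma$
give~\eqref{eq:invariant} for the next state.

When $w$ is output, we have $F^m(w(t))\le R_\alpha=0$. By (R2)
and~\eqref{eq:D}, the conditions $x\le h$ and $F_i(x)=0$ imply $x=0$. Removing
the factors of $F^m$ one at a time gives $w(t)=0$.
\end{proof}

The counters will be modelled by a cyclic shift. Let $\ell\ge2$, and let $H$ be
an anisotropic space with orthogonal basis $\varepsilon_\nu$,
$\nu\in\Z/2\ell\Z$. Put
\begin{equation}\label{eq:shift}
 p=\spn\{\varepsilon_{2n}\},\qquad
 q=\spn\{\varepsilon_{2n}+\varepsilon_{2n+1}\},\qquad
 r=\spn\{\varepsilon_{2n+1}+\varepsilon_{2n+2}\}.
\end{equation}
Each spanning family is orthogonal. Projecting successively onto
$q,p^\perp,r,p$ therefore sends $\varepsilon_{2n}$ to nonzero multiples of
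\[
 \varepsilon_{2n}+\varepsilon_{2n+1},\qquad\varepsilon_{2n+1},\qquad
 \varepsilon_{2n+1}+\varepsilon_{2n+2},\qquad\varepsilon_{2n+2}.
\]

\begin{lemma}\label{lem:halting}
Suppose the word system is locally solvable. If $\M$ halts and outputs only
words in $W$, then $a\wedge t\ne0$ and $t\ne1$ in $P(\M)$.
\end{lemma}
\begin{proof}
It suffices to satisfy (R1)--(R4) and both inequations in some OML. The output
is a finite set $W_0\subseteq W$. Choose a solution for $W_0$ in $\Sub(V)$, and
choose $\ell\ge2$ larger than all counter values in the run.

Adjoin independent indeterminates $\theta_{i,\nu}$ for $1\le i\le k$ and
$\nu\in\Z/2\ell\Z$. Extension of scalars preserves the solution. Let $H_i$ have
an orthogonal basis with $Q(\varepsilon_\nu)=\theta_{i,\nu}$, and give
\[
 \widetilde V=V\otimes H_1\otimes\dots\otimes H_k
\]
the product form. Tensoring with $H_i$ forms an orthogonal sum of copies of a
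space, each scaled by a new indeterminate. Repeated use of
Lemma~\ref{lem:generic}(a),(b) thus shows that $\widetilde V$ is anisotropic.

Tensoring a subspace of one factor with all the other factors embeds the
subspace OML of that factor into $\Sub(\widetilde V)$. Subspaces coming from
different factors are compatible. Interpret $S$ by the solution in the factor
$V$, and $p_i,q_i,r_i$ by~\eqref{eq:shift} in the factor $H_i$. Then (R1) holds.

For a subspace $U\subseteq V$ and $m\in(\Z/\ell\Z)^k$, write
$U[m]=U\otimes\varepsilon_{2m_1}\otimes\dots\otimes\varepsilon_{2m_k}$. Set
\begin{gather*}
 t=V[0],\qquad h=\sum_mV[m],\qquad Z_i=\sum_{m_i=0}V[m],\qquad
 N_i=\sum_{m_i\ne0}V[m],\\
 C_\alpha=\sum V[m],\qquad R_\alpha=\sum w(V)[m].
\end{gather*}
The last two sums range over the states $(\alpha,m,w)$ of the run with label
$\alpha$, and $w(V)$ is computed in $\Sub(V)$.

The word $F_i$ is induced by a linear map which restricts to an automorphism of
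$h$ and sends each $U[m]$ onto the corresponding space with $m_i$ raised by one.
On subspaces of $h$, the map $D_i$ is induced by the inverse automorphism. This
gives (R2) and (R3).

The initial state gives $t\le C_0\wedge R_0$. Since the sum defining $h$ is
direct, $X_\alpha\wedge Z_i$ and $X_\alpha\wedge N_i$ are the sums of those
terms of $X_\alpha$ with $m_i=0$ and with $m_i\ne0$, respectively. No positive
counter value in the run vanishes modulo $\ell$. So each inequality in the table
holds term by term, because the successor of a nonhalting state of the run is
again a state of the run. At an output label, every buffer $w$ lies in $W_0$, so
$w(V)=0$ and $R_\alpha=0$. This proves (R4).

Finally, $a\wedge t=a[0]\ne0$ and $t\ne\widetilde V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
Counter machines simulate Turing machines effectively~\cite{Minsky}. From
$n\in\N$ we can therefore compute a machine $\M_n$ that alternates between two
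tasks. It enumerates and outputs the words of $W$, and it simulates the $n$th
Turing machine on empty input. It halts exactly when the simulation does.

Let $A$ be the set of $n$ for which $a\wedge t=0$ or $t=1$ holds in $P(\M_n)$.
The equational consequences of a finite presentation can be enumerated
uniformly, so $A$ is recursively enumerable. By Lemma~\ref{lem:halting}, $A$ is
contained in the set of indices of nonhalting Turing machines. That set is not
recursively enumerable. Hence there is an $n\notin A$ for which $\M_n$ never
halts.

Put $P=P(\M_n)$. Then $a\wedge t\ne0$ and $t\ne1$. The machine outputs every
$w\in W$, so $w(1)\wedge t=0$ for all $w\in W$ by Lemma~\ref{lem:sound}. By (R1)
and Lemma~\ref{lem:words}(d), the assignment $g\mapsto g\wedge t$ is a solution
in $[0,t]$.
\end{proof}

\begin{lemma}\label{lem:two}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Some finitely presented OML $P_1$ has a double bridge at an element
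$a\ne0,1$.
\item Some finitely presented OML $P_2$ has unsolvable word problem.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), apply Theorem~\ref{thm:fp} to Lemma~\ref{lem:system}. A double bridge
in $[0,t]$ is one in the ambient lattice, and $0<a\le t<1$.

For (b), fix disjoint, recursively enumerable, recursively inseparable sets
$A,B\subseteq\N$. Take variables $a,b,c,p,\bar p,q,r$ and the word
$F=p\,r\,\bar p\,q$. Let
\begin{gather*}
 \Gamma=\{\,c=b',\ \ \bar p=p',\ \ a\le p,\ \ p\wedge F^\sharp(0)=0\,\},\\
 W=\{bF^na:n\in A\}\cup\{cF^na:n\in B\}.
\end{gather*}
To solve the conditions with $n<\ell$, use~\eqref{eq:shift} in Euclidean
$\Q^{2\ell}$, with $a=\Q\varepsilon_0$ and
$b=\spn\{\varepsilon_{2n}:n\in B,\ n<\ell\}$. So the system is locally solvable,
and it has a solution in an interval $[0,t]$ of a finitely presented OML $P_2$.

In this solution, $\Gamma$ and induction give $0\ne F^n(a)\le p$ for all $n$.
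Moreover, $F^n(a)\le c$ for $n\in A$ and $F^n(a)\le b$ for $n\in B$. Since
$b\wedge c=0$, the set $\{n:F^n(a)\le c\}$ contains $A$ and misses $B$. It is
therefore not recursive. The operations of $[0,t]$ are given by terms of $P_2$,
so this set reduces to the word problem of $P_2$.
\end{proof}

\section{Total collapse and the \texorpdfstring{$\sigma$}{sigma} conventions}
\label{sec:final}
An OMP is an effect algebra with the same order, in which $x\oplus y$ is defined
exactly when $x\perp y$ and then equals $x\vee y$. OMP morphisms, and in
particular OML homomorphisms, are additive and preserve $1$. In~\cite{HW}, an OMP
is called $\sigma$-complete if its countable pairwise orthogonal sets have
joins. Such an OMP is $\sigma$-complete in our sense, because an increasing
sequence $(c_n)$ has the same upper bounds as the orthogonal sequence
$c_0,\ c_1\ominus c_0,\ c_2\ominus c_1,\dots$. OMLs with all countable suprema
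are covered as well.

We use two published theorems.
\begin{itemize}
\item \emph{Boolean amalgamation} (Bruns and Harding~\cite[Theorem~5]{BH}). If
two OMLs intersect in a common Boolean subalgebra, then some OML contains both
as subalgebras.
\item \emph{Three generators} (Harding~\cite[Theorem~6.1]{Harding}). Each
countable OML is a subalgebra of a three-generated OML.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $P_1$, $a$ and $P_2$ from Lemma~\ref{lem:two}. Start with the Boolean
algebra with three atoms $d_1,d_2,d_3$. For $i=1,2,3$ in turn, amalgamate a copy
of $P_1$ over the four-element subalgebra $\{0,a,a',1\}$, identifying $a'$ with
$d_i$. Then amalgamate $P_2$ over $\{0,1\}$. The four copies generate a countable
OML. Embed it into a three-generated OML $M$.

Write each generator of each copy as a term in the three generators of $M$, and
let $\delta_i$ be the resulting term for $a'$ in the $i$th copy of $P_1$.
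Present $L$ on three generators by the finitely many relations of the four
copies, rewritten in these terms, together with
\begin{equation}\label{eq:triangle}
 \delta_i'=\delta_j\vee\delta_k\qquad(\{i,j,k\}=\{1,2,3\}).
\end{equation}
By orthomodularity, a relation $u=v$ is equivalent to
$(u\vee v)\wedge(u\wedge v)'=0$. The join of these left sides is a term $\rho$
for which the single relation $\rho=0$ presents $L$. All the relations hold in
$M$. So $L$ maps onto $M$ and is nontrivial.

Substitution of terms defines a homomorphism from each of the four copies into
$L$. Each is injective, because its composite with $L\to M$ is the inclusion. In
particular, the word problem of $P_2$ reduces to that of $L$, which proves (ii).

Let $f$ be an additive map from $L$ into a $\sigma$-complete effect algebra.
Theorem~\ref{thm:obstruction}, applied to the $i$th copy of $P_1$, gives
$f(\delta_i')\le f(\delta_i)$. By~\eqref{eq:triangle} the $\delta_i$ are pairwise
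orthogonal, so
\[
 f(\delta_j)\oplus f(\delta_k)\le f(\delta_i)\qquad(\{i,j,k\}=\{1,2,3\}).
\]
Hence $f(\delta_2)\oplus f(\delta_3)\le f(\delta_1)\le f(\delta_2)$, and
cancellation gives $f(\delta_3)=0$. By symmetry all three values vanish. Thus
$f(1)=f(\delta_1)\oplus f(\delta_2)\oplus f(\delta_3)=0$, and $f=0$ by
monotonicity. If $f$ also preserves $1$, its target is trivial. This proves (i).
\end{proof}

\begin{corollary}\label{cor:quasi}
The quasi-identity $\rho(x,y,z)=0\Rightarrow0=1$ holds in every
$\sigma$-complete OML but not in every OML. The variety of OMLs does not have the
finite embedding property: some finite partial subalgebra of an OML is not a
partial subalgebra of any finite OML, or even of any $\sigma$-complete OML.
\end{corollary}
\begin{proof}
A zero of $\rho$ in an OML defines a homomorphism from $L$ to it. So
Theorem~\ref{thm:main} gives the quasi-identity in $\sigma$-complete OMLs, while
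it fails in $L$. For the partial subalgebra, take $0$, $1$ and the values in $L$
of all subterms of $\rho$.
\end{proof}

If finite presentability and total collapse are not required, the question for
posets has an explicit modular counterexample. It needs neither machines nor
amalgamation.

\begin{corollary}\label{cor:modular}
There is a countable modular ortholattice with no injective additive map into a
$\sigma$-complete OMP.
\end{corollary}
\begin{proof}
Form the product of the lattices $\Sub(V_N)$ modulo eventual equality. Take the
classes of the lines in Lemma~\ref{lem:truncated}, using $0$ in the finitely many
coordinates where a line is undefined. Let $b^\pm$ be the class whose $N$th
coordinate is the span of the vectors $e_n^\pm,y_n^\pm$ of $V_N$. Each bridge
condition holds for all large $N$. These classes therefore generate a countable
modular ortholattice with a double bridge at $a\ne0$. By
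Theorem~\ref{thm:obstruction}, $f(a)$ lies below the element $f(a')$, to which it
is orthogonal. In an OMP this forces $f(a)=0$.
\end{proof}

\section{Relation to the cited literature}\label{sec:literature}
The closest earlier result is Higuchi's theorem~\cite{Higuchi}. We take from that
paper the use of words in Sasaki projections and the idea of satisfying
infinitely many orthogonality conditions by longer and longer finite-dimensional
truncations. The shift~\eqref{eq:shift} is a cyclic version of the one in
\cite[Section~5]{Higuchi}, and the quotient in Corollary~\ref{cor:modular} is the
kind used there. The obstruction is different. Higuchi shows that the supremum of
an orbit is compatible with every lattice term in the generators, whereas
Theorem~\ref{thm:obstruction} uses only sums and monotone limits in the target.

The lattice of~\cite{Higuchi} cannot serve in Theorem~\ref{thm:main}. It has a
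nonzero additive map into $[0,1]$, namely an ultrafilter limit of normalized
dimensions. It lies in a reduced product of complete OMLs, so it satisfies all
their quasi-identities. It is also not finitely presented. Finitely many defining
relations would hold in some coordinate, and would give a homomorphism into a
complete OML that does not annihilate the distinguished element.

For OMPs, Harding and Wang~\cite[Section~3]{HW} note that a $\sigma$-complete
extension need not exist if the embedding must preserve all existing joins and
meets. Theorem~\ref{thm:main} and Corollary~\ref{cor:modular} make no such
requirement, and answer the poset half of their Problem~2 in the negative.

Roddy~\cite{Roddy} found a finite presentation with unsolvable word problem in
the variety of modular ortholattices. Fritz~\cite{Fritz} proved that the
quasi-identities of Hilbert lattices are undecidable. Both results concern proper
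subclasses of the OMLs. In Theorem~\ref{thm:main}(ii), only the orthomodular
axioms are available for derivations.

Simulating counter machines in finitely presented algebras is a classical
technique; see the survey~\cite{KS}. Theorem~\ref{thm:fp} is in the spirit of
Higman's embedding theorem~\cite{Higman}, and its last step is the familiar
argument that derives incompleteness from the halting problem. Our constructions
of anisotropic forms rest on the theorem of Amer and Brumer. The reduction to
three generators is Harding's~\cite{Harding}.

\section{Verification, provenance, and separate questions}\label{sec:status}
\paragraph{Verification and provenance.}
This paper was written by an AI system. Its proofs rely on no computer
calculation. They have not been formalized or externally reviewed.

\paragraph{Explicitness.}
The spaces $V_N$ and the lattice of Corollary~\ref{cor:modular} are explicit. The
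term $\rho$ is proved to exist but is not written out, since it contains the
programs of two machines. We do not claim that $L$ is modular.

\paragraph{Identities.}
Corollary~\ref{cor:quasi} separates the $\sigma$-complete OMLs from all OMLs by a
quasi-identity. We do not decide whether an identity does so. Likewise,
Theorem~\ref{thm:main}(ii) does not settle the word problem for free OMLs, which
is Problem~3 of~\cite{HW}.

\end{document}
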